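\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\J}{\mathbf{J}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\begin{center}
{\Large\textbf{A short proof of Zagier's continuity conjecture for the figure-eight knot}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $\J(x)$ be the Kashaev invariant of the figure-eight knot at the root of unity $e^{2\pi i x}$. Zagier conjectured that $h(x)=\log(\J(x)/\J(1/x))$, which is defined on the non-zero rationals, has a finite limit at every irrational. Aistleitner and Borda proved this for irrationals with unbounded partial quotients, and Aistleitner and Hauke treated the remaining ones. We give a short, self-contained proof which covers all irrationals at once and uses neither continued fractions nor estimates for the individual trigonometric products beyond one exact evaluation. We write $e^{-h(x)}$ as an integral against a probability measure on the circle, and show by a Wronskian argument that these measures have only one possible limit. As a by-product, $h$ has left and right limits at every rational in $(0,1)$.
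\end{abstract}

\section{Introduction and statement of results}

The Kashaev invariant of a knot \cite{Ka} is obtained by evaluating its $N$-th colored Jones polynomial at $e^{2\pi i/N}$ \cite{MM}. For a hyperbolic knot, the volume conjecture predicts that it grows exponentially in $N$, at a rate given by the volume of the knot complement. Passing to Galois conjugates turns the invariant into a $1$-periodic function on $\Q$. For the figure-eight knot $4_1$, this function is
\begin{equation}\label{J_def}
\J(x)=\J_{4_1}(x)=\sum_{N=0}^{\infty}P_N(x)^2,\qquad P_N(x)=\prod_{n=1}^N|2\sin(\pi n x)|.
\end{equation}
The Sudler product $P_N(x)$ vanishes once $N$ reaches the denominator of $x$, so the sum is finite.

In his paper on quantum modular forms, Zagier \cite{Za} investigated how $\J$ transforms under $\mathrm{SL}_2(\Z)$. As $\J$ is even and periodic, the question is governed by the function
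\[
h(x)=\log\frac{\J(x)}{\J(1/x)},\qquad x\in\Q\setminus\{0\}.
\]
His computations suggested that $h$ jumps at the rationals but is continuous at the irrationals. Our aim is a simple proof of the second assertion.

\begin{thm}\label{main_thm}
For every irrational $\alpha\in\R$, the function $h(x)$ tends to a finite limit as $x\to\alpha$ through the rationals. Consequently, $h$ has an extension to $\R$ which is continuous at every irrational.
\end{thm}

Theorem \ref{main_thm} is due to Aistleitner and Borda \cite{AB} when $\alpha$ has unbounded partial quotients, and to Aistleitner and Hauke \cite{AH} when $\alpha$ is badly approximable. Both papers decompose $P_N$ according to the Ostrowski expansion of $N$, and then factor the sum \eqref{J_def} approximately. In \cite{AB} the sum is cut at a large partial quotient, and in \cite{AH} at a long run of zero digits. This requires delicate bounds for shifted Sudler products and cotangent sums, and \cite{AH} also relies on the tail estimates of \cite{AB}. Aistleitner and Hauke ask for a more conceptual argument.

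The proof below uses no result from these papers, and the only property of $\alpha$ that it needs is irrationality. Its tools are one contour integral and weak convergence of probability measures.

Several of its ingredients have a history. The reciprocity formula \eqref{recip} is a version of the modularity relation for the $q$-Pochhammer symbol due to Bettin and Drappeau \cite[Section 2]{BD}. We derive it from the functional equations of the double sine function \cite{Sh}, or equivalently of Faddeev's quantum dilogarithm \cite{Fa}, which Kashaev \cite{Ka} had already applied for $x=1/N$. Up to normalization, the Fourier coefficients of our measures are the descendant Kashaev invariants of Garoufalidis and Zagier \cite{GZ}, and \eqref{rec} is the homogeneous form of their recursion; see \cite[Section 4]{GGM} and \cite{GK}. The construction of conformal measures from weighted orbits goes back to Patterson \cite{Pa}. Uniqueness theorems for such measures on the circle were proved by Douady and Yoccoz \cite{DY} and by Conze and Guivarc'h \cite{CG} when the logarithm of the weight has bounded variation, and by de Faria, Guarino and Nussenzveig \cite{FGN} for critical circle maps. We are dealing with a rotation and a weight that has a zero. We argue differently, by combining two classical devices: the constancy of the Wronskian, and Wiener's method of detecting atoms by averaging Fourier coefficients. Our contribution is the reduction of Zagier's conjecture to a uniqueness statement, together with this proof of uniqueness.

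The method also answers a question left open in \cite{AB} and \cite{AH}. For special approximating sequences, the following limits are already provided by Zagier's modularity conjecture, which is known for $4_1$ (see \cite{BD}).

\begin{thm}\label{rat_thm}
For every rational $\alpha\in(0,1)$, the function $h(x)$ has finite left and right limits as $x\to\alpha$ through the rationals.
\end{thm}

Theorem \ref{rat_thm} is proved in Section \ref{sec:rat} and plays no role in the proof of Theorem \ref{main_thm}. We mention two limitations. Since we argue by compactness, we obtain no modulus of continuity, whereas \cite{AB} gives one at the irrationals treated there. Also, like the earlier proofs, ours uses the positivity of the summands in \eqref{J_def}, which is special to the figure-eight knot.

\section{Preliminaries}

Let $\T=\R/\Z$, identified with $[0,1)$ when convenient. We write $\{y\}$ for the fractional part of $y$, and $\mu[s]$ for the mass that a measure $\mu$ gives to the point $s$. Put
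\[
e(t)=e^{2\pi i t},\qquad f(t)=4\sin^2(\pi t)=2-e(t)-e(-t).
\]
Thus $f$ is even, $0\le f\le4$, the only zero of $f$ in $\T$ is $0$, and
\begin{equation}\label{step}
P_N(x)^2=f(Nx)\,P_{N-1}(x)^2\qquad(N\ge1).
\end{equation}
To a reduced fraction $x=p/q$ we attach the probability measure
\[
\mu_x=\frac1{\J(x)}\sum_{N=0}^{q-1}P_N(x)^2\,\delta_{Nx}
\]
on $\T$. From \eqref{step} and $P_q(x)=0$ we get, for every function $g$ on $\T$,
\begin{equation}\label{almost}
\int g\dd\mu_x=\int g(t+x)f(t+x)\dd\mu_x(t)+\frac{g(0)}{\J(x)}.
\end{equation}
The last term is small when $q$ is large, because
\begin{equation}\label{large}
\J(x)\ge P_{q-1}(x)^2=\prod_{n=1}^{q-1}|1-e(n/q)|^2=q^2.
\end{equation}

For $\alpha\in\R$, we call a Borel probability measure $\mu$ on $\T$ \emph{$\alpha$-conformal} if
\begin{equation}\label{conf}
\int g\dd\mu=\int g(t+\alpha)f(t+\alpha)\dd\mu(t)
\end{equation}
for all continuous $g$, and hence for all bounded Borel $g$. Taking indicator functions, we see that for all points $s$ and Borel sets $A$,
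\begin{equation}\label{atoms}
\mu[s]=f(s)\,\mu[s-\alpha]\qquad\text{and}\qquad\mu(A+\alpha)\le4\mu(A).
\end{equation}

We use the following textbook facts (see e.g.\ \cite{Bi}). A probability measure on $\T$ is determined by its Fourier coefficients, and every sequence of such measures has a weakly convergent subsequence. If $\mu_n\to\mu$ weakly, then $\limsup\mu_n(A)\le\mu(A)$ for closed $A$, $\liminf\mu_n(A)\ge\mu(A)$ for open $A$, and $\int F\dd\mu_n\to\int F\dd\mu$ for every bounded Borel function $F$ which is continuous $\mu$-almost everywhere.

\section{The heuristic picture}

This section is for orientation only. The quotient $P_{\lfloor Nx\rfloor}(1/x)^2/P_N(x)^2$ turns out to be a continuous function of $x$ and of the position $\{Nx\}$ on the circle. So $\J(1/x)/\J(x)$ is an average of a well-behaved function with respect to $\mu_x$. The sizes of the individual products do not matter. We only need to know that $\mu_x$ converges as $x\to\alpha$.

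By \eqref{almost} and \eqref{large}, every limit point of $\mu_x$ is $\alpha$-conformal. Since $f$ has just three Fourier modes, \eqref{conf} amounts to a second-order recurrence for the Fourier coefficients. Two conformal measures therefore have a constant Wronskian. If they have no atoms, then their Fourier coefficients tend to zero on average, so the Wronskian vanishes and the measures coincide. Atoms do no harm either, thanks to the symmetry $f(t)=f(-t)$.

\section{Proof of Theorem \ref{main_thm}}

We first state three lemmas and deduce the theorem from them. The lemmas are proved in Section \ref{sec:lemmas}.

\subsection{Three lemmas}

\begin{lem}\label{lem_formula}
There is a continuous function $G:(0,1)\times[0,1)\to(0,\infty)$ such that for every rational $x\in(0,1)$,
\[
e^{-h(x)}=\int_{[0,x)}G(x,t)\dd\mu_x(t).
\]
\end{lem}

\begin{lem}\label{lem_limit}
Let $\alpha\in(0,1)$, and let $x_n\ne\alpha$ be rationals such that $x_n\to\alpha$ and $\mu_{x_n}\to\mu$ weakly. Then $\mu$ is $\alpha$-conformal, and
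\[
\lim_{n\to\infty}e^{-h(x_n)}=\int_{[0,\alpha)}G(\alpha,t)\dd\mu(t)\in(0,\infty).
\]
\end{lem}

\begin{lem}\label{lem_unique}
If $\alpha$ is irrational, there is at most one $\alpha$-conformal measure.
\end{lem}

\subsection{Proof of Theorem \ref{main_thm} assuming the lemmas}

Since $h(-x)=h(x)$ and $h(1/x)=-h(x)$, we may assume that $\alpha\in(0,1)$. Every sequence of rationals $x_n\to\alpha$ has a subsequence along which $\mu_{x_n}$ converges weakly. By Lemmas \ref{lem_limit} and \ref{lem_unique}, the limit is always the same measure $\mu_\alpha$, and along the subsequence $h(x_n)$ converges to the real number
\[
h(\alpha):=-\log\int_{[0,\alpha)}G(\alpha,t)\dd\mu_\alpha(t).
\]
This number depends only on $\alpha$. Hence $h(x)\to h(\alpha)$ as $x\to\alpha$ through the rationals.

Extend $h$ to all irrationals by these limits, and define $h(0)$ arbitrarily. If $|h(x)-h(\alpha)|\le\varepsilon$ for all rational $x$ in an open interval around $\alpha$, then the same holds for the irrational $x$ in that interval. So the extension is continuous at $\alpha$. \qed

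\subsection{Proofs of the lemmas}\label{sec:lemmas}

\begin{proof}[Proof of Lemma \ref{lem_formula}]
For $0<x<1$ and $0<z<1+x$, define
\[
S_x(z)=\exp\left(2\operatorname{Re}\int_{\R+i}\frac{e^{zu}}{(e^u-1)(e^{xu}-1)}\,\frac{\mathrm{d}u}{u}\right).
\]
(This is the square of the double sine function.) The integrand has no poles on $\R+i$ and decays exponentially at both ends, locally uniformly in $(x,z)$. Thus $S_x(z)$ is positive and jointly continuous. We claim that
\begin{equation}\label{funct}
\begin{aligned}
S_x(z)&=f(z)\,S_x(z+x)&&(0<z<1),\\
S_x(z)&=f(z/x)\,S_x(z+1)&&(0<z<x).
\end{aligned}
\end{equation}
For $0<w<1$ and $0<c<2\pi$ we have
\[
I(w):=\int_{\R+ic}\frac{e^{wu}}{e^u-1}\,\frac{\mathrm{d}u}{u}=\sum_{k=1}^\infty\frac{e(kw)}{k}=-\log(1-e(w)).
\]
To see this, move the contour to $\R+(2K+1)\pi i$. The poles $2\pi ik$, $1\le k\le K$, contribute the first $K$ terms of the series. On the new line $|e^u-1|=e^{\operatorname{Re}u}+1$, so the remaining integral is $O_w(1/K)$. In particular, $\exp(2\operatorname{Re}I(w))=1/f(w)$. Now replacing $z$ by $z+x$ increases the integral in the definition of $S_x$ by $I(z)$. Replacing $z$ by $z+1$ increases it by $I(z/x)$, as the substitution $u\mapsto u/x$ shows. This proves \eqref{funct}.

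Let $x=p/q\in(0,1)$ be reduced, and write $S=S_x$. We show by induction that
\begin{equation}\label{recip}
S(\{Nx\}+x)\,P_N(x)^2=S(x)\,P_{\lfloor Nx\rfloor}(1/x)^2\qquad(0\le N<q).
\end{equation}
This is trivial for $N=0$. Let $1\le N<q$, and put $M=\lfloor(N-1)x\rfloor$ and $z=Nx-M$. Then $x\le z<1+x$ and $z\ne1$, and the induction hypothesis reads
\[
S(z)\,P_{N-1}(x)^2=S(x)\,P_M(1/x)^2.
\]
By \eqref{step} and the first equation in \eqref{funct}, the left-hand side of \eqref{recip} equals $S(\{Nx\})P_{N-1}(x)^2$. If $z<1$, then $\{Nx\}=z$ and $\lfloor Nx\rfloor=M$, and we are done. If $z>1$, then $\{Nx\}=z-1\in(0,x)$ and $\lfloor Nx\rfloor=M+1$. As $(z-1)/x=N-(M+1)/x$, the second equation in \eqref{funct} gives $S(z-1)=f((M+1)/x)S(z)$. Therefore
\[
S(z-1)P_{N-1}(x)^2=S(x)\,f\Big(\frac{M+1}x\Big)P_M(1/x)^2=S(x)\,P_{M+1}(1/x)^2,
\]
which completes the induction.

Set $G(x,t)=S_x(t+x)/S_x(x)$. The map $N\mapsto\lfloor Nx\rfloor$ is a bijection from the set of $N\in\{0,\dots,q-1\}$ with $\{Nx\}<x$ onto $\{0,\dots,p-1\}$, with inverse $M\mapsto\lceil M/x\rceil$. Summing \eqref{recip} over these $N$, we obtain
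\[
\J(1/x)=\sum_{M=0}^{p-1}P_M(1/x)^2=\sum_{\substack{0\le N<q\\ \{Nx\}<x}}G(x,\{Nx\})\,P_N(x)^2 .
\]
Division by $\J(x)$ gives the lemma.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_limit}]
The denominators of $x_n$ tend to infinity, so $\J(x_n)\to\infty$ by \eqref{large}. For continuous $g$ we have $(gf)(t+x_n)\to(gf)(t+\alpha)$ uniformly in $t$. Hence \eqref{almost} yields \eqref{conf} in the limit. Since $f(0)=0$, it follows from \eqref{atoms} that
\[
\mu[0]=0\qquad\text{and}\qquad\mu[\alpha]=f(\alpha)\mu[0]=0.
\]

Put $F_x(t)=G(x,t)\mathbf 1_{[0,x)}(t)$, so that $e^{-h(x_n)}=\int F_{x_n}\dd\mu_{x_n}$ by Lemma \ref{lem_formula}. As $G$ is continuous, there is a constant $C$ with $0\le F_x\le C$ for all $x$ near $\alpha$. Moreover, for every small $\delta>0$, we have $F_{x_n}\to F_\alpha$ uniformly outside $[\alpha-\delta,\alpha+\delta]$. Thus
\[
\limsup_{n\to\infty}\int|F_{x_n}-F_\alpha|\dd\mu_{x_n}\le C\mu([\alpha-\delta,\alpha+\delta]),
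\]
and the right-hand side tends to $C\mu[\alpha]=0$ as $\delta\to0$. The function $F_\alpha$ is continuous on $\T$ except at the $\mu$-null points $0$ and $\alpha$, so $\int F_\alpha\dd\mu_{x_n}\to\int F_\alpha\dd\mu$. Together these facts give $e^{-h(x_n)}\to\int F_\alpha\dd\mu\le C$.

It remains to see that the limit is positive, that is, $\mu([0,\alpha))>0$. Otherwise, by \eqref{atoms}, all the arcs $[j\alpha,(j+1)\alpha)$ with $j\ge0$ would be $\mu$-null. This is impossible because they cover $\T$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_unique}]
Let $\mu$ and $\mu'$ be $\alpha$-conformal, and let $\nu$ and $\nu'$ be their images under $t\mapsto t+\alpha$. Put $d_k=\int e(ks)\dd\nu(s)$ and $d_k'=\int e(ks)\dd\nu'(s)$. In terms of $\nu$, equation \eqref{conf} says that $\int g(s-\alpha)\dd\nu(s)=\int gf\dd\nu$. With $g(s)=e(ks)$ this becomes
\begin{equation}\label{rec}
d_{k+1}+d_{k-1}=\bigl(2-e(-k\alpha)\bigr)d_k\qquad(k\in\Z).
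\end{equation}
The same recurrence holds for $d_k'$. Hence the Wronskian
\[
W=d_{k+1}d_k'-d_kd_{k+1}'=\iint e(k(s+t))\bigl(e(s)-e(t)\bigr)\dd\nu(s)\dd\nu'(t)
\]
does not depend on $k$. Average over $0\le k<K$ and let $K\to\infty$. The averages of $e(k(s+t))$ are bounded by $1$ and converge to the indicator function of the set where $s+t=0$ in $\T$. By dominated convergence and Fubini's theorem,
\begin{equation}\label{wronsk}
W=\sum_{s\in\T}\bigl(e(s)-e(-s)\bigr)\,\nu[s]\,\nu'[-s].
\end{equation}

By \eqref{atoms} we have $\nu[s+\alpha]=f(s)\nu[s]$ for all $s$, and likewise for $\nu'$. Since $f$ is even, the function $m(s)=f(s)\,\nu[s]\,\nu'[-s]$ satisfies
\[
m(s)=\nu[s+\alpha]\,\nu'[-s]=\nu[s+\alpha]\,f(s+\alpha)\,\nu'[-s-\alpha]=m(s+\alpha).
\]
So $m$ is constant on each orbit $s+\alpha\Z$. These orbits are infinite because $\alpha$ is irrational, while $m\ge0$ and $\sum_s m(s)\le4$. Therefore $m=0$, which means that $\nu[s]\nu'[-s]=0$ for all $s\ne0$. The term $s=0$ in \eqref{wronsk} vanishes as well, and so $W=0$.

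Now $d_0=d_0'=1$, so $d_1-d_1'=W=0$. By \eqref{rec}, $d_k=d_k'$ for all $k\in\Z$. Hence $\nu=\nu'$ and $\mu=\mu'$.
\end{proof}

This completes the proof of Theorem \ref{main_thm}.

\section{Proof of Theorem \ref{rat_thm}}\label{sec:rat}

Let $\alpha=a/b\in(0,1)$ be reduced. By Lemma \ref{lem_limit} and compactness, it suffices to show that $\mu_x$ has only one weak limit point as $x\downarrow\alpha$, and only one as $x\uparrow\alpha$. Let $\mu$ be such a limit point. Applying \eqref{conf} $b$ times and using the identity $\prod_{j=1}^bf(t+j\alpha)=f(bt)$, we find that $\int g\dd\mu=\int g(t)f(bt)\dd\mu(t)$ for all continuous $g$. Thus $f(bt)=1$ for $\mu$-almost all $t$, so $\mu$ is carried by the two sets
\[
O_\pm=\{t\in\T:\ bt\equiv\pm1/6 \pmod 1\}.
\]
Each of these is a single orbit of $t\mapsto t+\alpha$, so by \eqref{atoms} each carries at most one $\alpha$-conformal measure. It is therefore enough to prove that $\mu(O_+)=0$ if $x\downarrow\alpha$, and that $\mu(O_-)=0$ if $x\uparrow\alpha$. (This is a counterpart of the $5/6$-principle of \cite{AB}.) We treat the first case. The second is its mirror image, since $f$ is even.

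Write $x=\alpha+\varepsilon$ with $\varepsilon>0$, and put $K=\lfloor1/(2b^2\varepsilon)\rfloor$ and $Q_x(t)=\prod_{j=1}^bf(t+jx)$. Start with $g=1$ and apply \eqref{almost} $bK$ times, discarding the non-negative last term each time. As $bx\equiv b\varepsilon\pmod 1$, this gives
\begin{equation}\label{iterate}
1\ge\int\prod_{k=0}^{K-1}Q_x(t+kb\varepsilon)\dd\mu_x(t).
\end{equation}
We have $f>1$ on $(1/6,5/6)$. Hence there are $c>0$ and an open set $U\supset O_+$ such that for all $t\in U$,
\[
\{bt\}\in(1/7,1/5)\qquad\text{and}\qquad\int_0^{1/2}\log f(bt+y)\dd y\ge c.
\]
As $\varepsilon\to0$, we have $Q_x(t)\to f(bt)$ uniformly, and $f$ is bounded away from zero on $[1/7,7/10]$. By Riemann summation,
\[
\frac1K\sum_{k=0}^{K-1}\log Q_x(t+kb\varepsilon)\longrightarrow2\int_0^{1/2}\log f(bt+y)\dd y
\]
uniformly for $t\in U$. For small $\varepsilon$, the integrand in \eqref{iterate} is therefore at least $e^{cK}$ on $U$. Thus $\mu_x(U)\le e^{-cK}\to0$, and since $U$ is open, $\mu(O_+)\le\mu(U)=0$. \qed

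\begin{thebibliography}{99}

\bibitem{AB} C.~Aistleitner and B.~Borda. A conjecture of Zagier and the value distribution of quantum modular forms. \emph{J. Eur. Math. Soc.}; arXiv:2110.07407.

\bibitem{AH} C.~Aistleitner and M.~Hauke. On the behavior of the colored Jones polynomial of the figure-eight knot under modular transformations. arXiv:2510.02188.

\bibitem{BD} S.~Bettin and S.~Drappeau. Modularity and value distribution of quantum invariants of hyperbolic knots. \emph{Math. Ann.} 382 (2022); arXiv:1905.02045.

\bibitem{Bi} P.~Billingsley. \emph{Convergence of Probability Measures}. Second edition, Wiley, 1999.

\bibitem{CG} J.-P.~Conze and Y.~Guivarc'h. Marches en milieu al\'eatoire et mesures quasi-invariantes pour un syst\`eme dynamique. \emph{Colloq. Math.} 84/85 (2000).

\bibitem{DY} R.~Douady and J.-C.~Yoccoz. Nombre de rotation des diff\'eomorphismes du cercle et mesures automorphes. \emph{Regul. Chaotic Dyn.} 4 (1999).

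\bibitem{Fa} L.~D.~Faddeev. Discrete Heisenberg--Weyl group and modular group. \emph{Lett. Math. Phys.} 34 (1995), 249--254.

\bibitem{FGN} E.~de Faria, P.~Guarino and B.~Nussenzveig. Automorphic measures and invariant distributions for circle dynamics. arXiv:2306.13524.

\bibitem{GGM} S.~Garoufalidis, J.~Gu and M.~Mari\~no. The resurgent structure of quantum knot invariants. arXiv:2007.10190.

\bibitem{GK} S.~Garoufalidis and R.~Kashaev. The descendant colored Jones polynomials. arXiv:2108.07553.

\bibitem{GZ} S.~Garoufalidis and D.~Zagier. Knots, perturbative series and quantum modularity. arXiv:2111.06645.

\bibitem{Ka} R.~M.~Kashaev. The hyperbolic volume of knots from the quantum dilogarithm. \emph{Lett. Math. Phys.} 39 (1997), 269--275.

\bibitem{MM} H.~Murakami and J.~Murakami. The colored Jones polynomials and the simplicial volume of a knot. \emph{Acta Math.} 186 (2001), 85--104.

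\bibitem{Pa} S.~J.~Patterson. The limit set of a Fuchsian group. \emph{Acta Math.} 136 (1976), 241--273.

\bibitem{Sh} T.~Shintani. On a Kronecker limit formula for real quadratic fields. \emph{J. Fac. Sci. Univ. Tokyo Sect. IA Math.} 24 (1977), 167--199.

\bibitem{Za} D.~Zagier. Quantum modular forms. In \emph{Quanta of Maths}, Clay Math. Proc. 11, Amer. Math. Soc., 2010, 659--675.

\end{thebibliography}

\end{document}
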